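\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Diff}{\mathrm{Diff}^2_{\mathrm{sc}}}
\newcommand{\Slin}{S_{\mathrm{lin}}(\lambda)}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The nonlinear scattering matrix by radial energy estimates]{Regularity of the nonlinear Helmholtz scattering matrix by radial energy estimates}
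\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gell-Redman, Hassell and Shapiro proved that, for the equation $(\Delta_g+V-\lambda^2)u=N[u]$ on an asymptotically conic manifold, incoming data that are small in $H^k$ produce outgoing data in $H^k$. Their proof rests on resolvent estimates with module regularity and on the Fourier integral structure of the Poisson operator. We give a short proof that uses neither. We treat the equation as an ordinary differential equation in the radial variable, and read off the optimal regularity from an energy inequality and a flux identity. The only result of scattering theory that we quote is Rellich's uniqueness theorem. The argument also relaxes the condition on the degree $p$ of $N$ from $(p-1)(n-1)/2>2$ to $(p-1)(n-1)/2>1$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\lambda>0$ and let $H=\Delta_g+V$ be a Schr\"odinger operator on $\R^n$, where $\Delta_g\ge0$ is the Laplacian of an asymptotically Euclidean metric and $V$ is a real short range potential. This paper concerns small solutions of
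\begin{equation}\label{eq:NLH}
(H-\lambda^2)u=N[u],
\end{equation}
where $N$ is a polynomial nonlinearity of degree at least $p$, such as $\pm|u|^{p-1}u$ with $p$ odd. We look for solutions that behave at infinity like
\[
r^{-a}\big(e^{-i\lambda r}f(y)+e^{i\lambda r}b(y)\big),\qquad a:=\frac{n-1}{2}.
\]
One prescribes the incoming data $f$ and asks how regular the outgoing data $b$ is. The map $f\mapsto b$ is the nonlinear scattering matrix. When $N=0$ it is linear, and we denote it by $\Slin$.

Gell-Redman, Hassell, Shapiro and Zhang \cite{GHSZ} constructed such solutions, with $b$ four derivatives less regular than $f$. The first three of these authors then removed the loss.

\begin{theorem*}[\cite{GHS}]
Let $(p-1)a>2$, and let $k>\max(1,a)$ be an integer. Every sufficiently small $f\in H^k$ is the incoming data of a solution of \eqref{eq:NLH} with $b\in H^k$. If $(p-1)a>3$ and $N$ involves at most first derivatives, then $b-\Slin f$ is one derivative smoother than $f$.
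\end{theorem*}

Our aim is an elementary proof of this theorem in the full generality of \cite{GHS}, which we now describe. Let $M$ be a compact connected $n$-manifold with boundary, with boundary defining function $x=1/r$. Its interior $(M^\circ,g)$ is \emph{asymptotically conic} if, near $\partial M$,
\begin{equation}\label{eq:metric}
g=dr^2+r^2h(1/r,y,dy),
\end{equation}
where $h(x)$ is a family of metrics on $\partial M$, smooth up to $x=0$. The asymptotically Euclidean case is that in which $(\partial M,h(0))$ is the round sphere. We extend $r$ to a smooth function on $M^\circ$ with minimum $1$. The potential $V\in C^\infty(M^\circ;\R)$ is assumed to satisfy, near $\partial M$ and for some $\gamma>1$,
\begin{equation}\label{eq:V}
|(r\partial_r)^j\partial_y^\alpha V|\le C_{j\alpha}r^{-\gamma}\quad\text{for all }j,\alpha.
\end{equation}

Let $\Diff$ be the space of differential operators of order at most two on $M^\circ$ which, near $\partial M$, are polynomials in $\partial_r$ and $r^{-1}\partial_y$ with coefficients in $C^\infty(M)$. The nonlinearity is \emph{admissible} if $N[u]$ is a finite sum of monomials $w_1\cdots w_d$ with $d\ge p$, where each factor is $Du$ or $\overline{Du}$ for some $D\in\Diff$. In other words, $N$ is a polynomial in $u,\nabla u,\nabla^2u$ and their conjugates, with coefficients smooth on $M$ and no terms of degree below $p$.

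We write $H^{m,\ell}=r^{-\ell}H^m(M^\circ,g)$, and we fix $\delta$ with $0<\delta\le1/100$ and $2\delta<\gamma-1$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $(M^\circ,g)$ be asymptotically conic, let $V$ satisfy \eqref{eq:V}, and let $N$ be admissible. Suppose that the integers $p$ and $k$ satisfy
\begin{equation}\label{eq:pk}
(p-1)a>1,\qquad k>\max(1,a).
\end{equation}
Then there are $c,\eta>0$ such that the following hold whenever $\|f\|_{H^k(\partial M)}<c$.

\smallskip
\noindent{\rm(i)} Equation \eqref{eq:NLH} has a solution with
\begin{equation}\label{eq:expansion}
u=r^{-a}\big(e^{-i\lambda r}f+e^{i\lambda r}b+O_{H^{k-2}(\partial M)}(r^{-\delta})\big),\qquad b\in H^k(\partial M).
\end{equation}

\noindent{\rm(ii)} This solution satisfies
\begin{equation}\label{eq:class}
u\in H^{2,-1/2-\delta},\qquad |\nabla^ju|\le\eta\,r^{-7a/10}\quad(j=0,1,2).
\end{equation}
It is the only solution in this class having an expansion \eqref{eq:expansion} with the given $f$.

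\smallskip
\noindent{\rm(iii)} Suppose that $(p-1)a\ge3$, and write $b=\Slin f+b_1$. Then $b_1\in H^{k+1}(\partial M)$. If in addition $f\in H^{k+j}(\partial M)$ for some $j\in\mathbb N$, then $b_1\in H^{k+j+1}(\partial M)$. In particular, $b$ is smooth if $f$ is.
\end{theorem}

Parts (i) and (iii) contain the main theorem of \cite{GHS}. The conditions on $p$ are weaker here, and (iii) allows second derivatives in $N$. The uniqueness statement of \cite{GHS} is phrased microlocally; we check in Remark~\ref{rem:unique} that it is a special case of (ii).

The proof in \cite{GHS} decomposes the linear eigenfunction microlocally. It then combines the module regularity estimates of \cite{GHSZ} with $L^2$ bounds for Fourier integral operators, applied to the Poisson kernel of Melrose and Zworski \cite{MZ}. That approach builds on \cite{Me,HMV}; see \cite{HJS} for a recent account of the linear theory.

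Our starting point is that $\Lambda=(1+\Delta_{h(0)})^{1/2}$ commutes with the leading angular part $r^{-2}\Delta_{h(0)}$ of $H$. As a result, conjugation by $\Lambda^k$ changes $H$ only by a short range term, and the $H^k$ estimate is no harder than the $L^2$ estimate. The latter follows from two one-line computations. The flux bounds $b$ in terms of $f$, and the monotonicity of the radial energy bounds $u$ in terms of $f$ and $b$. The resulting estimate, Proposition~\ref{prop:energy}, applies to any solution with the natural growth, so $u$ is never split into incoming and outgoing parts. With Rellich's theorem it also gives solvability, so we do not need to quote the limiting absorption principle. The other tools are standard: interior elliptic estimates, the Sobolev and Moser inequalities, and the fact that $\Lambda^t$ is a pseudodifferential operator on the closed manifold $\partial M$.

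Several of the ingredients have a long history. The radial energy goes back to Kato \cite{Ka}. It was used for resolvent estimates by Cardoso and Vodev \cite{CV}, by Datchev \cite{Da}, and, together with the flux, by Rodnianski and Tao \cite{RT}, whose method is the closest to ours. Propagating angular regularity by commutators is the idea behind the test modules of \cite{HMV,GHSZ}. Deducing solvability from an a priori estimate and a uniqueness theorem is classical. The fixed point scheme is that of Guti\'errez \cite{Gu}, also used in \cite{GHSZ,GHS}.

Section~\ref{sec:radial} defines incoming and outgoing data and proves the energy estimate. Section~\ref{sec:linear} solves the linear equation with prescribed incoming data. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Radial analysis of the operator $H-\lambda^2$}\label{sec:radial}

Throughout we put
\[
P=H-\lambda^2,\qquad \sigma=\tfrac12+\delta,\qquad \beta=\tfrac7{10}a.
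\]
After decreasing $\gamma$ if necessary, we have $1<2\sigma<\gamma\le2$. An estimate always includes the assertion that its left side is finite when its right side is.

\subsection{Weighted Sobolev spaces}
The manifold $(M^\circ,g)$ has bounded geometry, and $V$ and $\nabla r$ are bounded together with all their covariant derivatives. Hence the interior elliptic estimate
\begin{equation}\label{eq:ell-loc}
\|u\|_{H^{m+2}(B(z,1))}\le C_m\big(\|Pu\|_{H^m(B(z,2))}+\|u\|_{L^2(B(z,2))}\big)
\end{equation}
is uniform in $z\in M^\circ$. Summing over a cover by balls with bounded overlap gives
\begin{equation}\label{eq:ell}
\|u\|_{H^{m+2,\ell}}\le C\big(\|Pu\|_{H^{m,\ell}}+\|u\|_{H^{0,\ell}}\big).
\end{equation}

Fix $r_0$ such that $\{r>r_0-1\}$ is a collar on which \eqref{eq:metric} holds, and call $\{r\ge r_0\}$ the \emph{end}. Let $\chi(r)$ be a smooth cutoff, supported in the collar and equal to $1$ on the end. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the inner product and norm of $L^2(\partial M,d\vol_{h(0)})$, and set $\|\phi\|_s=\|\Lambda^s\phi\|$. A function $v$ on the end is regarded as a function of $r$ with values in functions on $\partial M$. We write $v'=\partial_rv$ and
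\[
|v|_{s,\ell}^2=\int_{r_0}^\infty r^{2\ell}\|v(r)\|_s^2\,dr .
\]
For an integer $k\ge0$, the space $\Y^{k,\ell}$ is defined by the norm
\[
\|u\|_{\Y^{k,\ell}}=\|u\|_{H^{k+1,\ell}}+|r^au|_{k,\ell}.
\]
Choose finitely many vector fields that span $T\partial M$ at every point, multiply them by $\chi$, and let $Z^\alpha$ denote a product of $|\alpha|$ of them. Then an equivalent norm on $\Y^{k,\ell}$ is
\begin{equation}\label{eq:Znorm}
\|u\|_{H^{k+1,\ell}}+\sum_{|\alpha|\le k}\|Z^\alpha u\|_{H^{0,\ell}}.
\end{equation}

\subsection{Incoming and outgoing data}
On the collar, $d\vol_g=\mu\,dr\,d\vol_{h(0)}$, where $r^{-2a}\mu$ is positive, smooth up to $\partial M$, and equal to $1$ there. Given $u$, we always write
\[
v=\mu^{1/2}u,\qquad G=\mu^{1/2}Pu .
\]
Conjugating $\Delta_g=-\mu^{-1}\partial_r\mu\partial_r+r^{-2}\Delta_{h(1/r)}$ by $\mu^{1/2}$ gives
\begin{equation}\label{eq:ODE}
-v''-\lambda^2v+Qv=G,\qquad Q(r)=r^{-2}L(r)+W(r).
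\end{equation}
Here $L(r)$ is the symmetric second order operator on $\partial M$ with
\[
\langle L(r)\phi,\phi\rangle=\int_{\partial M}|d\phi|^2_{h(1/r)}\,d\vol_{h(0)},
\]
and $W$ is a real function such that $r^2(W-V)$ is smooth up to $\partial M$. Therefore
\begin{equation}\label{eq:LW}
L(r)=\Delta_{h(0)}+r^{-1}L_1(r),\qquad |\partial_y^\alpha W|\le C_\alpha r^{-\gamma},
\end{equation}
where $L_1(r)$ has order two and coefficients smooth in $(1/r,y)$. Since $\partial_r[h(1/r)]=O(r^{-2})$, there is $R_0\ge r_0$ such that
\begin{equation}\label{eq:convex}
-\langle(r^{-2}L)'\phi,\phi\rangle\ge r^{-3}\langle L\phi,\phi\rangle\qquad\text{for }r\ge R_0 .
\end{equation}

We work in the Hilbert space
\[
\D=\{u\in H^{0,-\sigma}:Pu\in H^{0,\sigma}\}
\]
with the graph norm. By \eqref{eq:ell}, it embeds continuously in $H^{2,-\sigma}$. The next lemma, with $s=0$, attaches to every $u\in\D$ its \emph{incoming data} $f$ and \emph{outgoing data} $b$. These lie a priori in $H^{-2}(\partial M)$, and depend linearly and continuously on $u$.

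\begin{lemma}\label{lem:data}
Let $u\in\D$ and $s\ge0$, and suppose that $A=|v|_{s,-\sigma}+|G|_{s,\sigma}$ is finite. Then there are $f,b$ with $\|f\|_{s-2}+\|b\|_{s-2}\le CA$ such that, in $H^{s-2}(\partial M)$ and for $r\ge r_0$,
\begin{equation}\label{eq:data}
\begin{aligned}
v&=e^{-i\lambda r}f+e^{i\lambda r}b+O(Ar^{-\delta}),\\
v'&=-i\lambda e^{-i\lambda r}f+i\lambda e^{i\lambda r}b+O(Ar^{-\delta}).
\end{aligned}
\end{equation}
The first line determines $f$ and $b$, even if the error is only $o(1)$ in $H^{-2}(\partial M)$.
\end{lemma}

\begin{proof}
By \eqref{eq:ODE},
\[
\big(e^{\pm i\lambda r}(v'\mp i\lambda v)\big)'=e^{\pm i\lambda r}(Qv-G).
\]
We have $\|Q\phi\|_{s-2}\le Cr^{-\gamma}\|\phi\|_s$ and $\gamma>2\sigma$, so $|Qv-G|_{s-2,\sigma}\le CA$. By the Cauchy--Schwarz inequality, the integral of $\|Qv-G\|_{s-2}$ over $[r,\infty)$ is at most $CAr^{-\delta}$. Hence $e^{\pm i\lambda r}(v'\mp i\lambda v)$ converges at this rate. Calling the two limits $-2i\lambda f$ and $2i\lambda b$ gives \eqref{eq:data}. Finally, for any $t$, the mean of $\|e^{-i\lambda r}f+e^{i\lambda r}b\|_t^2$ over an interval of length $\pi/\lambda$ is $\|f\|_t^2+\|b\|_t^2$. This gives both the bound on $f,b$ and their uniqueness.
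\end{proof}

For example, if $\psi\in H^2(\partial M)$ then \eqref{eq:ODE} shows that
\begin{equation}\label{eq:model}
E_\pm\psi:=\chi\mu^{-1/2}e^{\pm i\lambda r}\psi\in\D,\qquad\|E_\pm\psi\|_{\D}\le C\|\psi\|_2 .
\end{equation}
The data $(f,b)$ of $E_-\psi$ are $(\psi,0)$, and those of $E_+\psi$ are $(0,\psi)$.

\subsection{The energy estimate}
We would like to apply $\Lambda^k$ to \eqref{eq:ODE}. To justify the computations we use instead
\[
J=(\Lambda^{-k}+\tau\Lambda^2)^{-1},\qquad0<\tau\le1 .
\]
For fixed $\tau$ this operator gains two derivatives, and $\|J\phi\|$ increases to $\|\phi\|_k$ as $\tau\to0$.

\begin{lemma}\label{lem:comm}
For $k\ge0$ and $\phi\in H^2(\partial M)$ we have, uniformly in $\tau$ and $r\ge r_0$,
\[
\|(JQJ^{-1}-r^{-2}L)\phi\|\le C\big(r^{-\gamma}\|\phi\|+r^{-3}\|\phi\|_1\big).
\]
\end{lemma}

\begin{proof}
For real $t$, the operator $\Lambda^t$ is pseudodifferential of order $t$ on $\partial M$ \cite{Se}, and it commutes with $\Delta_{h(0)}$. By \eqref{eq:LW},
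\[
K_t:=\Lambda^tQ\Lambda^{-t}-r^{-2}L=r^{-3}[\Lambda^t,L_1]\Lambda^{-t}+\Lambda^tW\Lambda^{-t}.
\]
The operator $[\Lambda^t,L_1]\Lambda^{-t}$ has order one, uniformly in $r$, and $\Lambda^tW\Lambda^{-t}$ has norm $O(r^{-\gamma})$ on $L^2$. So $K_t$ obeys the stated bound. Now $J\Lambda^{-k}$ and $\tau J\Lambda^2$ are positive operators whose sum is the identity. Hence they have norm at most one, and
\[
JQJ^{-1}-r^{-2}L=J\Lambda^{-k}K_k+\tau J\Lambda^2K_{-2}.\qedhere
\]
\end{proof}

The following proposition is the main step of the paper.

\begin{proposition}\label{prop:energy}
For each integer $k\ge0$ there is a compact set $K\subset M^\circ$ such that every $u\in\D$, with data $f$ and $b$, satisfies
\[
|v|_{k,-\sigma}+\|b\|_k\le C\big(\|f\|_k+|G|_{k,\sigma}+\|Pu\|_{H^k(K)}+\|u\|_{L^2(K)}\big).
\]
\end{proposition}

\begin{proof}
Let $R\ge R_0$. Until $R$ is fixed below, all constants are independent of $R$ and $\tau$. Put $w=Jv$. Since $u\in H^2_\loc$, we have $w\in H^2_\loc([r_0,\infty);H^2(\partial M))$. The functions
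\[
e=\|w'\|^2+\lambda^2\|w\|^2,\qquad q=r^{-2}\langle Lw,w\rangle\ge0,\qquad\Phi=\Im\langle w',w\rangle
\]
are therefore locally absolutely continuous. Apply $J$ to \eqref{eq:ODE}. Lemma~\ref{lem:comm} and the bound $r^{-1}\|w\|_1\le C(e+q)^{1/2}$ give
\begin{equation}\label{eq:w}
-w''-\lambda^2w+r^{-2}Lw=G_1,\qquad\|G_1\|\le\|G\|_k+Cr^{-\gamma}(e+q)^{1/2}.
\end{equation}
From \eqref{eq:w} and \eqref{eq:convex} we obtain, for $r\ge R$,
\begin{align}
|\Phi'|&=|\Im\langle G_1,w\rangle|\le\lambda^{-1}\|G_1\|e^{1/2},\label{eq:flux}\\
(e-q)'&=-\langle(r^{-2}L)'w,w\rangle-2\Re\langle G_1,w'\rangle\ge\frac qr-2\|G_1\|e^{1/2}.\label{eq:energy}
\end{align}
Since $J$ maps $H^{-2}$ to $L^2$, Lemma~\ref{lem:data} with $s=0$ gives the limits
\begin{equation}\label{eq:limits}
\Phi(\infty)=\lambda\big(\|Jb\|^2-\|Jf\|^2\big),\qquad e(\infty)=2\lambda^2\big(\|Jb\|^2+\|Jf\|^2\big).
\end{equation}

Define
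\[
X^2=\int_R^\infty r^{-2\sigma}(e+q)\,dr,\qquad I=\int_R^\infty\|G_1\|e^{1/2}\,dr,\qquad B=\|f\|_k^2+e(R)+q(R)+I.
\]
Here $X$ is finite, because $e$ is bounded and $q\le C_\tau\|v\|^2$. By \eqref{eq:w},
\begin{equation}\label{eq:I}
I\le|G|_{k,\sigma}X+CR^{2\sigma-\gamma}X^2 .
\end{equation}
Integrating \eqref{eq:flux} over $[R,\infty)$ and using \eqref{eq:limits}, we find $\|Jb\|^2\le CB$, and then $e(\infty)\le CB$. Integrating \eqref{eq:energy} over $[r,T]$ and letting $T\to\infty$, we find, since $q(T)\ge0$,
\[
e(r)-q(r)+\int_r^\infty\frac{q(t)}t\,dt\le e(\infty)+2I\le CB\qquad(r\ge R).
\]
At $r=R$ this gives $\int_R^\infty q\,dt/t\le CB$. For general $r$ it gives $e+q\le CB+2q$. As $2\sigma>1$, these two bounds imply $X^2\le CB$. In view of \eqref{eq:I}, we have shown that
\[
X^2+\|Jb\|^2\le C\big(\|f\|_k^2+e(R)+q(R)+|G|_{k,\sigma}X+R^{2\sigma-\gamma}X^2\big).
\]

Now fix $R$ so large that $CR^{2\sigma-\gamma}\le1/2$, and absorb the terms containing $X$. This leaves
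\[
X^2+\|Jb\|^2\le C\big(\|f\|_k^2+|G|_{k,\sigma}^2+e(R)+q(R)\big).
\]
By the trace theorem, uniformly in $\tau$,
\[
e(R)+q(R)\le C\big(\|v'(R)\|_k^2+\|v(R)\|_{k+1}^2\big)\le C\|u\|^2_{H^{k+2}(\{r\le R+1\})}.
\]
The last norm also controls the part of $|v|_{k,-\sigma}$ coming from $r\le R$, and \eqref{eq:ell-loc} bounds it by $C(\|Pu\|_{H^k(K)}+\|u\|_{L^2(K)})$ for a suitable $K$. Letting $\tau\to0$ and using monotone convergence completes the proof.
\end{proof}

\section{Mapping properties of the linear solution operator}\label{sec:linear}

We quote the following form of Rellich's uniqueness theorem.

\begin{theorem*}[{\cite[Theorem 1.4]{IS}}]
If $u\in H^{0,-1/2}$ and $Pu=0$, then $u=0$.
\end{theorem*}

The theorem is stated in \cite{IS} for the larger Agmon--H\"ormander space $B_0^*$. Its hypotheses, Conditions 1.1--1.3 there, hold with critical energy zero. Indeed, on the end we have $|dr|=1$ and $r\nabla^2r=(1+O(r^{-1}))(g-dr^2)$, the function $r\Delta_gr$ is smooth up to $\partial M$, and $V=O(r^{-\gamma})$.

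We also use Green's formula, which for $v_i=\mu^{1/2}u_i$ and $T\ge r_0$ reads
\begin{equation}\label{eq:Green}
\int_{r\le T}\big(Pu_1\,\overline{u_2}-u_1\overline{Pu_2}\big)\,d\vol_g=\langle v_1(T),v_2'(T)\rangle-\langle v_1'(T),v_2(T)\rangle .
\end{equation}
Let $\D_+\subset\D$ be the closed subspace of functions with zero incoming data.

\begin{proposition}\label{prop:iso}
The map $P:\D_+\to H^{0,\sigma}$ is an isomorphism.
\end{proposition}

\begin{proof}
Suppose that $u\in\D_+$ and $Pu=0$. Proposition~\ref{prop:energy} with $k=2$ gives $|v|_{2,-\sigma}<\infty$, so \eqref{eq:data} holds in $L^2(\partial M)$, with $f=0$. By \eqref{eq:Green}, $\Im\langle v'(T),v(T)\rangle=0$, and letting $T\to\infty$ gives $b=0$. Thus $\|v(r)\|=O(r^{-\delta})$, so $u\in H^{0,-1/2}$. By Rellich's theorem $u=0$, and $P$ is injective.

Proposition~\ref{prop:energy} with $k=0$ gives
\[
\|u\|_\D\le C\big(\|Pu\|_{H^{0,\sigma}}+\|u\|_{L^2(K)}\big),\qquad u\in\D_+ .
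\]
The restriction map $\D\to L^2(K)$ is compact, so the range of $P$ is closed.

Finally, suppose that $u\in H^{0,-\sigma}$ annihilates the range. As $C_c^\infty(M^\circ)\subset\D_+$, we have $Pu=0$. In particular $u\in\D$; let $b$ be its outgoing data. Apply \eqref{eq:Green} with $u_2=u$ and $u_1=E_+\psi\in\D_+$, where $\psi\in C^\infty(\partial M)$. By \eqref{eq:data},
\[
0=\lim_{T\to\infty}\big\langle e^{i\lambda T}\psi,\,v'(T)+i\lambda v(T)\big\rangle=\langle\psi,2i\lambda b\rangle .
\]
So $b=0$, which means that $\bar u\in\D_+$. Since $P\bar u=0$, injectivity gives $u=0$.
\end{proof}

It follows that for $f\in H^2(\partial M)$ and $F\in H^{0,\sigma}$ there is exactly one $u\in\D$ with $Pu=F$ and incoming data $f$, namely
\begin{equation}\label{eq:U}
\U(f,F)=E_-f+(P|_{\D_+})^{-1}(F-PE_-f).
\end{equation}
By definition, $\Slin f$ is the outgoing data of $\U(f,0)$.

\begin{proposition}\label{prop:linear}
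Let $k>\max(1,a)$ be an integer, and suppose that $A=\|f\|_k+\|F\|_{\Y^{k,\sigma}}$ is finite. Then $u=\U(f,F)$ has the expansion \eqref{eq:expansion}, with $\|b\|_k\le CA$. Moreover, for each $D\in\Diff$,
\begin{equation}\label{eq:linear}
\|Du\|_{\Y^{k,-\sigma}}+\|r^\beta Du\|_{L^\infty}\le CA .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:U} and \eqref{eq:model} we have $\|u\|_{\D}\le CA$. Then \eqref{eq:ell} and Proposition~\ref{prop:energy} give
\begin{equation}\label{eq:first}
\|u\|_{H^{k+3,-\sigma}}+|v|_{k,-\sigma}+\|b\|_k\le CA .
\end{equation}
Lemma~\ref{lem:data} with $s=k$ now yields \eqref{eq:expansion}, because $r^a\mu^{-1/2}=1+O(r^{-1})$ in $C^\infty(\partial M)$. It also yields
\begin{equation}\label{eq:slice}
\sup_{r\ge r_0}\|v(r)\|\le CA .
\end{equation}

By \eqref{eq:first}, $\|Z^\alpha u\|_{H^{0,-\sigma}}\le CA$ for $|\alpha|\le k$. Commutation with any of the fields $Z$ preserves $\Diff$, and each $Z^\alpha V$ is bounded. So $[P,Z^\alpha]$ and $[D,Z^\alpha]$ are sums of terms $\tilde DZ^{\alpha'}$, where $|\alpha'|<|\alpha|$ and $\tilde D:H^{2,-\sigma}\to H^{0,-\sigma}$ is bounded. Applying \eqref{eq:ell} to
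\[
PZ^\alpha u=Z^\alpha F+[P,Z^\alpha]u,
\]
we obtain $\|Z^\alpha u\|_{H^{2,-\sigma}}\le CA$ for $|\alpha|\le k$ by induction on $|\alpha|$. Hence $\|Z^\alpha Du\|_{H^{0,-\sigma}}\le CA$. With \eqref{eq:first} and \eqref{eq:Znorm}, this bounds the first term in \eqref{eq:linear}.

It remains to prove the pointwise bound. On compact sets it follows from \eqref{eq:first}, since $k+1>n/2$. For $T\ge r_0+3$, put $\phi=\zeta(r-T)\,r^aDu$, where $\zeta\in C_c^\infty((-1,1))$ and $\zeta(0)=1$. By \eqref{eq:slice} and \eqref{eq:ell-loc}, the $H^{k+3}$ norm of $u$ on $\{|r-T|\le1\}$ is at most $CA$. This and the bound just proved give
\[
\|\phi\|_{H^{k+1}(\R;L^2(\partial M))}\le CA,\qquad\|\phi\|_{L^2(\R;H^k(\partial M))}\le CAT^\sigma .
\]
Take the Fourier transform in $r$, expand in eigenfunctions of $\Lambda$, and apply H\"older's inequality. For $0<\theta<1$ the result is
\[
\|\phi\|_{H^{(1-\theta)(k+1)}(\R;H^{\theta k}(\partial M))}\le CAT^{\theta\sigma}.
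\]
As $k$ and $2a$ are integers, we have $k-a\ge1/2$, and so $(1-a/k)(k+1)>1/2$. Also $\sigma a/k<3a/10$, since $k\ge2$. For $\theta$ slightly larger than $a/k$ we therefore have
\[
(1-\theta)(k+1)>\tfrac12,\qquad\theta k>a=\tfrac12\dim\partial M,\qquad\theta\sigma\le\tfrac3{10}a .
\]
Sobolev embedding on $\R$ and on $\partial M$ now gives $|\phi|\le CAT^{3a/10}$. At $r=T$ this says that $|Du|\le CAT^{-\beta}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Since $(p-1)a$ is a multiple of $1/2$, condition \eqref{eq:pk} gives $(p-1)a\ge3/2$. Therefore
\begin{equation}\label{eq:gain}
(p-1)\beta\ge1.05>2\sigma .
\end{equation}
Recall Moser's product estimate \cite[Chapter 13, Section 3]{Ta}: for an integer $m\ge0$,
\[
\|w_1\cdots w_d\|_{H^m}\le C\sum_i\|w_i\|_{H^m}\prod_{j\ne i}\|w_j\|_{L^\infty}
\]
on a ball or on a closed manifold. Apply it on each ball of a cover of $M^\circ$ by balls of a fixed small radius with bounded overlap, and on each slice $\{r\}\times\partial M$. For $d\ge p$ and all $m,\ell$, this gives
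\begin{equation}\label{eq:Moser}
\|w_1\cdots w_d\|_{\Y^{m,\ell+(p-1)\beta}}\le C\sum_i\|w_i\|_{\Y^{m,\ell}}\prod_{j\ne i}\|r^\beta w_j\|_{L^\infty}.
\end{equation}

\subsection*{Existence}
Let $\|f\|_k<c\le1$, and consider the map
\[
\Psi(F)=N[\U(f,F)]
\]
on the ball $\|F\|_{\Y^{k,\sigma}}\le\|f\|_k$. Take $m=k$ and $\ell=-\sigma$ in \eqref{eq:Moser}, and use \eqref{eq:linear} and \eqref{eq:gain}. Since $\U(f,F)-\U(f,\tilde F)=\U(0,F-\tilde F)$, we get
\[
\|\Psi(F)\|_{\Y^{k,\sigma}}\le C\|f\|_k^p,\qquad
\|\Psi(F)-\Psi(\tilde F)\|_{\Y^{k,\sigma}}\le C\|f\|_k^{p-1}\|F-\tilde F\|_{\Y^{k,\sigma}} .
\]
For small $c$, the map $\Psi$ is thus a contraction of the ball. If $F$ is its fixed point, then $u=\U(f,F)$ solves \eqref{eq:NLH}, and Proposition~\ref{prop:linear} gives (i).

\subsection*{Higher regularity}
Suppose now that $(p-1)a\ge3$, so that
\begin{equation}\label{eq:gain2}
(p-1)\beta\ge2.1>2\sigma+1 .
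\end{equation}
By linearity of $\U$, the function $b_1$ is the outgoing data of $\U(0,F)$.

We first note that all covariant derivatives of $u$ are bounded. By \eqref{eq:ell-loc} and \eqref{eq:linear}, the norm of $u$ in $H^{k+3}(B(z,1))$, and hence in $C^{2,1/2}$ near $z$, is $O(c)$ uniformly in $z$. Regard \eqref{eq:NLH} as a system for $(\Re u,\Im u)$. If $c$ is small, the principal part of its linearization at $u$ is a small perturbation of $\Delta_g$, so the system is uniformly elliptic. Difference quotients and the interior Schauder estimates for elliptic systems \cite{DN} then give uniform $C^{m,1/2}$ bounds, successively for $m=3,4,\dots$. An angular derivative costs one factor of $r$, so it follows that
\begin{equation}\label{eq:crude}
Du\in\Y^{m,-m-n}\qquad\text{for all }m\ge0\text{ and }D\in\Diff .
\end{equation}

We claim that, for every integer $l\ge k$,
\begin{equation}\label{eq:boot}
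f\in H^l(\partial M)\ \text{ and }\ F\in\Y^{l,\sigma}\quad\Longrightarrow\quad F\in\Y^{l+1,\sigma}.
\end{equation}
Indeed, Proposition~\ref{prop:linear} gives $Du\in\Y^{l,-\sigma}$. Interpolate this with \eqref{eq:crude} on each ball and each slice, and apply H\"older's inequality. For $m>l+1$ we obtain
\[
Du\in\Y^{l+1,\ell_m},\qquad\ell_m=-\Big(1-\frac1{m-l}\Big)\sigma-\frac{m+n}{m-l}.
\]
As $m\to\infty$, $\ell_m\to-\sigma-1$. By \eqref{eq:gain2}, we thus have $\ell_m+(p-1)\beta\ge\sigma$ for large $m$. Then \eqref{eq:Moser} gives $F=N[u]\in\Y^{l+1,\sigma}$, which proves the claim.

If $f\in H^{k+j}(\partial M)$ with $j\ge0$, we apply \eqref{eq:boot} for $l=k,\dots,k+j$ and find that $F\in\Y^{k+j+1,\sigma}$. Proposition~\ref{prop:linear}, applied to $\U(0,F)$, gives $b_1\in H^{k+j+1}(\partial M)$. Applied to $\U(f,0)$, it gives $\Slin f\in H^{k+j}(\partial M)$. This proves (iii).

\subsection*{Uniqueness}
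Let $u$ and $\tilde u$ be solutions satisfying \eqref{eq:class}, with $\eta\le1$, and \eqref{eq:expansion}, with the same $f$. By \eqref{eq:gain}, $N[u]$ and $N[\tilde u]$ lie in $H^{0,\sigma}$, so $u,\tilde u\in\D$. By the last statement of Lemma~\ref{lem:data}, both have incoming data $f$. Hence $u-\tilde u\in\D_+$, and Proposition~\ref{prop:iso} gives
\[
\|u-\tilde u\|_{H^{2,-\sigma}}\le C\|N[u]-N[\tilde u]\|_{H^{0,\sigma}}\le C\eta^{p-1}\|u-\tilde u\|_{H^{2,-\sigma}} .
\]
Fix $\eta$ with $C\eta^{p-1}<1$; then $u=\tilde u$. Finally, by \eqref{eq:linear}, the solution constructed above satisfies \eqref{eq:class} once $c$ is small enough. This proves (ii) and completes the proof of Theorem~\ref{thm:main}. \qed

\begin{remark}\label{rem:unique}
In \cite[Section 4]{GHS}, following \cite{GHSZ}, uniqueness is asserted among solutions of the form \eqref{eq:expansion} for which $w=u-A_-u_0$ is small in a module regularity space $H_+^{s+2,-\sigma;1,k-1}$, $s\ge1$. Here $u_0=\U(f,0)$, and $A_-$ is a scattering pseudodifferential operator of order $(0,0)$. We neither use nor reprove this module regularity. We show that every such $u$ satisfies \eqref{eq:class}, and is therefore the solution constructed above.

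First, \eqref{eq:linear} and \eqref{eq:ell-loc} give $|\nabla^ju_0|\le C_j\|f\|_k\,r^{-\beta}$ for all $j$. The operator $A_-$ preserves this family of bounds, since its kernel is uniformly pseudodifferential near the diagonal and decays rapidly away from it. It is also bounded on $H^{2,-\sigma}$.

Second, let $\varepsilon$ be the module norm of $w$. By definition, it controls $w$ in $H^{k+3}_\loc$, the functions $Z^\alpha w$ in $H^{3,-\sigma}$ for $|\alpha|\le k$, and $\chi r(\partial_r-i\lambda)w$ in $H^{2,-\sigma}$. For $D\in\Diff$, the function $\phi=r^ae^{-i\lambda r}Dw$ therefore satisfies
\[
|\phi|_{k,-\sigma}+|\phi'|_{k,-\sigma}+|r\phi'|_{0,-\sigma}\le C\varepsilon .
\]
The one-dimensional Sobolev inequality, on $[r,r+1]$ and on $[r,2r]$ respectively, gives $\|\phi(r)\|_k\le C\varepsilon r^\sigma$ and $\|\phi(r)\|\le C\varepsilon r^\delta$. By the Gagliardo--Nirenberg inequality on $\partial M$,
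\[
\|\phi(r)\|_{L^\infty}\le C\|\phi(r)\|^{1-a/k}\|\phi(r)\|_k^{a/k}\le C\varepsilon r^{\delta+a/(2k)}\le C\varepsilon r^{3a/10}.
\]
Thus $|Dw|\le C\varepsilon r^{-\beta}$, and $u=A_-u_0+w$ satisfies \eqref{eq:class} when $c$ and $\varepsilon$ are small.
\end{remark}

\end{document}
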